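\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Overlapping Localized Finite Volume Methods for Scalar Conservation Laws: Convergence without Conservative Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work deals with monotone finite volume schemes for scalar conservation laws on overlapping grids that communicate only by interpolation of solution values. The coupling does not conserve mass, so the Lax--Wendroff theorem does not apply. We prove that the multidomain solution nevertheless converges to the entropy solution, in any dimension and for any number of unstructured nonmatching grids with individual time steps. Two regimes are treated. For a fixed overlap, convergence holds for every $C^1$ flux and data of bounded variation. For an overlap $\delta$ that shrinks with the mesh size $h$, it holds for nondegenerate fluxes and bounded data as soon as $\delta/h\to\infty$. An explicit example for Burgers' equation shows that no fixed number of overlapping cells is sufficient.
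\end{abstract}

\section{Introduction}

Overset grid methods, also called composite or Chimera grid methods, solve a partial differential equation on several independently generated grids that overlap one another. Each grid is advanced by its own scheme and obtains its missing boundary values by interpolation from the others. The approach was developed in \cite{Starius,Steger,CH90}, among many other works, and is a standard tool for flows around complex or moving bodies; see \cite{Sharan,Islam} for recent high-order versions. Its appeal is that no intersections of cells have to be computed. The price is that the flux leaving one grid is not the flux entering the next.

Whether this loss of conservation is acceptable in the presence of shocks has been debated since the 1980s. The Lax--Wendroff theorem \cite{LW} and the convergence theory of monotone schemes \cite{CM,EGH} rely on conservation, and nonconservative schemes can converge to wrong solutions \cite{HL}. Conservative interface formulas were therefore designed in \cite{Berger,CH94}, and entropy bounded formulations with penalty terms in the overlap in \cite{KGN}. For plain interpolation, P\"art-Enander and Sj\"ogreen \cite{PS} observed large errors when slow shocks meet an interface, and Wu \cite{Wu} analyzed the passage of an isolated shock in one dimension. Tang and Zhou \cite{TZ} bounded the conservation error and gave conditions under which a convergent sequence of numerical solutions has a weak solution as its limit. To our knowledge, neither convergence itself nor the entropy condition has been established for plain interpolation and general discontinuous solutions.

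For diffusion problems, Hoang, Ju and Wang \cite{HJW} met a related difficulty. Their localized exponential integrators exchange Dirichlet values across an overlap, and the resulting solution differs from that of the monodomain scheme. Building on the maximum principle analysis of Schwarz methods \cite{Lions,GS}, they compare it directly with the exact semidiscrete solution in two steps. The error in a subdomain is controlled by its interface values. Those values are in turn controlled because they are read in the \emph{interior} of a neighbor. (For Schwarz iterations applied to viscous conservation laws before discretization, see \cite{GR}.)

In this paper we carry this two-step argument over to scalar conservation laws. Maximum norm errors are of order one at a shock, so both steps are applied to the excess of the solution over a constant level. We show that the interface values, even when they are read inside a numerical shock layer, let nothing enter above the larger of the two one-sided limits of the donor solution. It follows that the maximum of the grid solutions is asymptotically an entropy subsolution, and their minimum a supersolution. This replaces conservation. We obtain convergence to the entropy solution for a fixed overlap and any flux (Theorem~\ref{thm:fixed}), and for any shrinking overlap with $\delta/h\to\infty$ and a nondegenerate flux (Theorem~\ref{thm:thin}). The condition $\delta/h\to\infty$ cannot be weakened to $\delta\ge Nh$ for any $N$ (Theorem~\ref{thm:example}).

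Section~\ref{sec:model} introduces the model problem and the decompositions, and recalls the results on entropy solutions that we use. Section~\ref{sec:scheme} defines the monodomain and multidomain schemes. The convergence proofs occupy Section~\ref{sec:conv}. The example is worked out in Section~\ref{sec:example}, and Section~\ref{sec:concl} lists what remains open.

\section{The model problem and overlapping decompositions}\label{sec:model}

We study the Cauchy problem
\begin{equation}\label{model}
\partial_tu+\dv f(u)=0\quad\text{in }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
where $d\ge1$, $f\in C^1(\R;\R^d)$, and $u_0$ is measurable with values in $I=[A,B]$. We write $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$. Test functions are Lipschitz and compactly supported.

For a Young measure $\nu$ with values $\lambda\in I$ and a level $k\in I$, put
\[
\cI_k(\nu,\varphi)=\iint\langle\nu,\lambda\vee k-k\rangle\,\partial_t\varphi+\langle\nu,f(\lambda\vee k)-f(k)\rangle\cdot\nabla\varphi .
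\]
A function is identified with its family of Dirac masses. We call $\nu$ an \emph{entropy subsolution} in an open set $\cU$ if $\cI_k(\nu,\varphi)\ge0$ for all $k\in I$ and all test functions $\varphi\ge0$ supported in $\cU$. The \emph{mirror} of a statement is obtained by replacing $u$ by $-u$ and $f$ by $-f(-\,\cdot)$. Supersolutions are the mirror of subsolutions, and an \emph{entropy solution} is both. It \emph{takes the datum $u_0$ on} an open set $\omega\subset\R^d$ if
\[
\cI_k(\nu,\varphi)+\int(u_0\vee k-k)\varphi(0,\cdot)\ge0
\]
and its mirror hold for all $\varphi\ge0$ supported in $[0,\infty)\times\omega$.

\begin{theorem}[\cite{Kruzhkov,DiPerna,EGH}]\label{thm:K}
Problem \eqref{model} has a unique entropy solution $u$. It is locally of bounded variation in $(t,x)$ if $u_0\in BV_{\rm loc}$. If $\nu$ is an entropy solution taking the datum $u_0$ on $\omega$, then $e=\langle\nu,|\lambda-u|\rangle$ and $w=\langle\nu,f(\lambda\vee u)-f(\lambda\wedge u)\rangle$ satisfy
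\begin{equation}\label{kato}
\iint e\,\partial_t\varphi+w\cdot\nabla\varphi\ge0
\end{equation}
for all test functions $\varphi\ge0$ supported in $[0,\infty)\times\omega$.
\end{theorem}

We use three standard complements.

\emph{Finite speed.} Let $c_f=1+\max_I|f'|$, so that $|w|\le c_fe$. Suppose that \eqref{kato} holds and that $e=0$ for $t<t_0$, which is no condition if $t_0=0$. Test functions supported in cones show that $e(t,x)=0$ almost everywhere on the set where $\dist(x,\R^d\setminus\omega)>c_f(t-t_0)$. For $\omega=\R^d$ this gives $\nu=u$.

\emph{Maxima.} If $\nu$ and a function $v$ are subsolutions in $\cU$, so is the law of $\lambda\vee v$. This is Kruzhkov's doubling of variables, with the inequality for $\nu$ at a point $y$ taken at the level $v(y')\vee k$, and that for $v$ at $y'$ taken at the level $\lambda\vee k$.

\emph{Removable sets.} If one of the above inequalities holds for test functions supported off a closed set of zero $\mathcal H^d$-measure in $\R^{d+1}$, it holds without this restriction. Indeed, cover the part of the set inside the support of $\varphi$ by finitely many balls with $\sum r_l^d<\varepsilon$. The associated cutoff has a gradient of $L^1$ norm $O(\varepsilon)$, and all coefficients are bounded.

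A bounded function $v$ has \emph{strong traces} $v^\pm$ on a $C^1$ graph $\{x_d=\gamma(x')\}$ if
\[
\frac1\varepsilon\int_0^\varepsilon|v(t,x',\gamma(x')\pm s)-v^\pm(t,x')|\,ds\to0\quad\text{in }L^1_{\rm loc}(dt\,dx')\text{ as }\varepsilon\to0.
\]
Functions of bounded variation have strong traces. The flux is called \emph{nondegenerate} if $f\in C^3$ and, for each $(\xi_0,\xi)\ne0$, the set $\{s:\xi_0+\xi\cdot f'(s)=0\}$ has measure zero. Examples are Burgers' flux for $d=1$ and $f(u)=(u^2,\dots,u^{d+1})$ for any $d$.

\begin{theorem}\label{thm:ND}
Let $f$ be nondegenerate.
\begin{enumerate}
\item[(i)] {\rm\cite{Panov}} A bounded sequence $v_h$ is precompact in $L^1_{\rm loc}(\cU)$ if, for each $k$, the sequence $\partial_t(v_h\vee k)+\dv f(v_h\vee k)$ is precompact in $H^{-1}_{\rm loc}(\cU)$.
\item[(ii)] {\rm\cite{Vasseur}} A bounded function that is an entropy solution on one side of a spatial hyperplane has a strong trace on it from that side.
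\end{enumerate}
\end{theorem}

We now cover $\R^d$ by open subdomains $\Omega_1,\dots,\Omega_P$ with \emph{overlap} $\delta$. This means that each $x\in\partial\Omega_i$ satisfies $B(x,\delta)\subset\Omega_j$ for some $j\neq i$. Two situations are considered.
\begin{enumerate}
\item[(D1)] \emph{Fixed overlap.} The $\Omega_i$ and $\delta$ do not depend on $h$. Outside a closed set $J$ with $\mathcal H^{d-1}(J)=0$, each $\partial\Omega_i$ is locally a $C^1$ graph with $\Omega_i$ on one side.
\item[(D2)] \emph{Shrinking overlap.} We have $\Omega_i=\{x:\dist(x,O_i)<\delta\}$ with $\delta\to0$, where the $O_i$ are fixed disjoint open sets whose closures cover $\R^d$. Outside a closed set $J$ with $\mathcal H^{d-1}(J)=0$, the set $S=\bigcup_i\partial O_i$ is locally a $C^2$ graph separating two different sets $O_i$ and $O_j$.
\end{enumerate}
The set $J$ accounts for edges, corners and cross points.

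\section{Localized finite volume algorithms on overlapping grids}\label{sec:scheme}

\subsection{Monodomain schemes}

A grid consists of convex polytopes with disjoint interiors. A face $\sigma$ shared by the cells $K$ and $L$ has unit normal $n_\sigma$ pointing from $K$ to $L$, and we put $f_\sigma=f\cdot n_\sigma$. The face carries a numerical flux $F_\sigma:I^2\to\R$ that is nondecreasing in its first argument, nonincreasing in its second, and $\Lambda$-Lipschitz in each. We require that $F_\sigma(s,s)=f_\sigma(s)$, and that reversing the orientation turns $F_\sigma(a,b)$ into $-F_\sigma(b,a)$. The Godunov, Engquist--Osher and Lax--Friedrichs fluxes all qualify.

For a fixed $\kappa>0$, each cell contains a ball of radius $\kappa h$, and the cells and the time step $\tau$ satisfy
\begin{equation}\label{cfl}
\operatorname{diam}K\le h,\qquad|\sigma|\ge\kappa h^{d-1},\qquad\tau\ge\kappa h,\qquad\Lambda\tau|\partial K|\le\tfrac14|K| .
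\end{equation}
Starting from the cell averages of $u_0$, the scheme reads
\begin{equation}\label{scheme}
U_K^{n+1}=H_K(U^n):=U_K^n-\frac{\tau}{|K|}\sum_{\sigma\subset\partial K}|\sigma|F_\sigma(U_K^n,U_L^n).
\end{equation}
Since $\sum_\sigma|\sigma|n_\sigma=0$, we may subtract $f_\sigma(s)$ from every flux in this sum, for any fixed $s$.

\subsection{The multidomain problem}

Each subdomain $\Omega_i$ has its own grid, numerical fluxes and time step $\tau_i$, subject to the conditions above. Its cells are of two kinds. The union of the \emph{active} cells coincides with $\Omega_i$ outside the $C_0h$-neighborhood of $\partial\Omega_i$, where $C_0$ is fixed. The other cells that share a face with an active cell are the \emph{fringe} cells. The boundary of each active cell is covered by faces shared with active or fringe cells. Active cells are updated by \eqref{scheme}, and fringe cells obey the following transmission condition.
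\begin{enumerate}
\item[(T)] The value of a fringe cell $L$ of grid $i$ at time $n\tau_i$ lies between the smallest and the largest of some previously computed \emph{donor} values $U_K^m$. Each donor $K$ is an active cell of a grid $j\ne i$, with
\[
\dist(K,L)\le C_0h,\qquad|m\tau_j-n\tau_i|\le C_0h,\qquad\dist(K,\R^d\setminus\Omega_j)\ge\delta/2 .
\]
\end{enumerate}
This covers nearest-cell transfer, linear and multilinear interpolation in space and time, and any higher-order interpolation clipped to the range of its data. No flux is exchanged and no correction is applied.

Let $u_i^h$ be the function equal to $U_K^n$ on $[n\tau_i,(n+1)\tau_i)\times K$ for the active cells $K$ of grid $i$. Elsewhere we set it to $A$, or to $B$ in mirror statements; this choice does not affect its limits in $\Omega_i$. At each point, $\overline u^h$ and $\underline u^h$ denote the largest and the smallest value among the grids that are active there.

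\section{Convergence analysis}\label{sec:conv}

We first collect estimates for a single grid, then study one interface, and finally treat (D1) and (D2). All assumptions are invariant under mirroring, so only upper bounds need proof. The constant $C$ depends on $d$, $\kappa$, $C_0$, $\Lambda$ and $B-A$, and on the geometry and test functions fixed in each argument. It never depends on $h$.

\subsection{Preliminary results}

The results of this subsection are local forms of standard estimates for monotone schemes \cite{CM,EGH}.

\begin{lemma}[Discrete maximum principle]\label{lem:max}
All active and fringe values lie in $I$. For $k\in I$ and $Z=U\vee k$, every active cell satisfies
\[
\mu_K^n:=|K|\big(H_K(Z^n)-Z_K^{n+1}\big)\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{cfl}, $H_K$ is nondecreasing in each argument, and it preserves constants. Together with (T), this gives the first claim by induction. It also gives $H_K(Z^n)\ge H_K(U^n)=U_K^{n+1}$ and $H_K(Z^n)\ge k$.
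\end{proof}

Let $R_k$ be the function equal to $\max_{\sigma\subset\partial K}|F_\sigma(Z_K^n,Z_L^n)-f_\sigma(Z_K^n)|$ on each active space-time cell, and to zero elsewhere. It is bounded, and $R_A$ corresponds to $Z=U$.

\begin{lemma}[Dissipation above a level]\label{lem:diss}
There is a constant $C_1$ with the following property. Let $r\ge C_1h$, and let $\cK$ be a compact set whose $r$-neighborhood $\cK_r$ lies in $(0,\infty)\times\Omega_i$. Then, on grid $i$,
\begin{equation}\label{diss}
\frac1h\iint_{\cK}R_k^2+\sum_{\text{cells meeting }\cK}\mu_K^n\le\frac Cr\iint_{\cK_r}(u_i^h-k)^+ .
\end{equation}
\end{lemma}

\begin{proof}
Fix a time level and write $z=Z-k\ge0$, $F_\sigma=F_\sigma(Z_K,Z_L)$, and
\[
D_\sigma=\int_{Z_L}^{Z_K}(F_\sigma-f_\sigma(s))\,ds,\qquad
G_\sigma=\frac12\Big[(z_K+z_L)F_\sigma-\int_k^{Z_K}f_\sigma-\int_k^{Z_L}f_\sigma\Big].
\]
The flux $G_\sigma$ changes sign with the orientation of $\sigma$, and $|G_\sigma|\le C(z_K+z_L)$. By monotonicity, $D_\sigma$ is at least the integral of $|F_\sigma-F_\sigma(Z_K,s)|$ over the interval with endpoints $Z_L$ and $Z_K$. This integrand is $\Lambda$-Lipschitz, vanishes at $s=Z_L$, and equals $|F_\sigma-f_\sigma(Z_K)|$ at $s=Z_K$. Hence
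\begin{equation}\label{Dlow}
|F_\sigma-f_\sigma(Z_K)|^2\le2\Lambda D_\sigma .
\end{equation}
With the vector $\psi=z_Kf(Z_K)-\int_k^{Z_K}f$, we have
\[
z_K(F_\sigma-f_\sigma(Z_K))=G_\sigma+\tfrac12D_\sigma-\psi\cdot n_\sigma .
\]
By Lemma~\ref{lem:max},
\[
0\le z_K^{n+1}\le z_K^n-\frac{\tau}{|K|}\sum_\sigma|\sigma|(F_\sigma-f_\sigma(Z_K)).
\]
Square this inequality and multiply by $|K|/2$. By Cauchy--Schwarz, \eqref{Dlow} and \eqref{cfl}, the square of the last term contributes at most $\frac\tau4\sum_\sigma|\sigma|D_\sigma$. Therefore
\begin{equation}\label{cellen}
\frac{|K|}2\big((z_K^{n+1})^2-(z_K^n)^2\big)+\tau\sum_\sigma|\sigma|G_\sigma+\frac\tau4\sum_\sigma|\sigma|D_\sigma\le0 .
\end{equation}
The definition of $\mu_K^n$ can be written as
\begin{equation}\label{cellmass}
|K|(z_K^{n+1}-z_K^n)+\tau\sum_\sigma|\sigma|(F_\sigma-f_\sigma(k))+\mu_K^n=0,
\end{equation}
where $|F_\sigma-f_\sigma(k)|\le\Lambda(z_K+z_L)$.

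Take a cutoff with Lipschitz constant $4/r$, equal to $1$ on $\cK_{r/4}$ and to $0$ outside $\cK_{r/2}$. Multiply \eqref{cellen} and \eqref{cellmass} by its value at one point of each space-time cell, and sum by parts. For large $C_1$, only active cells inside $\cK_r$ occur. The sums of $\tau|\sigma|D_\sigma$ and of $\mu_K^n$ over the cells meeting $\cK$ are thus bounded by the right side of \eqref{diss}. It remains to use \eqref{Dlow} and $|K|\le Ch|\sigma|$.
\end{proof}

For a test function $\varphi$, let $\varphi_K^n$ and $\varphi_\sigma^n$ be its averages over $K$ and $\sigma$ during the $n$th time step. A \emph{fringe face} separates an active cell $K$ from a fringe cell $L$. Let $\beta_k^h$ be the surface measure on the fringe faces of grid $i$, times $dt$, weighted by $(U_L^n-k)^+$.

\begin{lemma}[Weak form]\label{lem:weak}
For $k\in I$ and every test function $\varphi\ge0$,
\begin{equation}\label{weak}
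\cI_k(u_i^h,\varphi)+\int(u_i^h(0,\cdot)-k)^+\varphi(0,\cdot)=\sum_{K,n}\mu_K^n\varphi_K^n+\mathcal B(\varphi)+E(\varphi).
\end{equation}
Here $\mathcal B(\varphi)=0$ if $\varphi$ vanishes on the fringe faces, and in general
\[
\mathcal B(\varphi)\ge-\Lambda\int\varphi\,d\beta_k^h,\qquad|E(\varphi)|\le C\iint R_A|\partial_t\varphi|+R_k|\nabla\varphi| .
\]
\end{lemma}

\begin{proof}
Integrate by parts on each space-time cell, and use the definition of $\mu_K^n$ and the cancellation of $F_\sigma$ on faces between active cells. This gives \eqref{weak} with
\begin{align*}
\mathcal B(\varphi)&=\sum_n\sum_{\text{fringe faces}}\tau|\sigma|\big(F_\sigma(Z_K^n,Z_L^n)-f_\sigma(k)\big)\varphi_\sigma^n,\\
E(\varphi)&=\sum_{K,n}(Z_K^{n+1}-Z_K^n)\Big(|K|\varphi_K^n-\int_K\varphi((n+1)\tau,\cdot)\Big)\\
&\quad+\sum_{K,n}\sum_{\sigma\subset\partial K}\tau|\sigma|\big(F_\sigma(Z_K^n,Z_L^n)-f_\sigma(Z_K^n)\big)(\varphi_K^n-\varphi_\sigma^n).
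\end{align*}
The bound on $\mathcal B$ follows from $F_\sigma(Z_K,Z_L)\ge F_\sigma(k,Z_L)\ge f_\sigma(k)-\Lambda(Z_L-k)$. For $E$, use $|Z_K^{n+1}-Z_K^n|\le|U_K^{n+1}-U_K^n|\le CR_A$ and the trace inequality $\int_{\partial K}|\varphi-|K|^{-1}\int_K\varphi|\le C\int_K|\nabla\varphi|$.
\end{proof}

\begin{corollary}\label{cor:int}
Let $h\to0$, and let $\omega$ be an open set whose compact subsets lie in $\Omega_i$ for small $h$. Every Young measure generated by $u_i^h$ in $(0,\infty)\times\omega$ is an entropy solution taking the datum $u_0$ on $\omega$. If $f$ is nondegenerate, then $u_i^h$ is precompact in $L^1_{\rm loc}((0,\infty)\times\omega)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:diss}, the bounded functions $R_k$ tend to $0$ in $L^2_{\rm loc}((0,\infty)\times\omega)$. So $E(\varphi)\to0$, and the first claim follows from \eqref{weak} and its mirror.

Moreover, \eqref{weak} and \eqref{diss} write $\partial_t(u_i^h\vee k)+\dv f(u_i^h\vee k)$ as a locally bounded measure plus a term tending to $0$ in $H^{-1}_{\rm loc}$. This distribution is also bounded in $W^{-1,\infty}$. By Murat's lemma \cite{Murat} it is precompact in $H^{-1}_{\rm loc}$, and Theorem~\ref{thm:ND}(i) applies.
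\end{proof}

Apart from the statements about $u_0$, these results are local. They remain valid after a translation and a dilation of space-time.

\subsection{Behavior of the multidomain solution at an interface}

Let $\cU$ be a bounded open box in space-time, away from the initial time, in suitably rotated coordinates $x=(x',x_d)$. We consider a sequence $h\to0$, along which the subdomains may vary, and make three assumptions.
\begin{enumerate}
\item[(a)] In $\cU$ we have $\Omega_i=\{x_d<\gamma_h(x')\}$. The functions $\gamma_h$ converge in $C^1$ to a function $\gamma$ whose graph $\Sigma$ stays away from the top and bottom of the box.
\item[(b)] Every grid $j$ that donates to a fringe cell of grid $i$ in $\cU$ satisfies $\cU\subset\R\times\Omega_j$. All these $u_j^h$ converge in $L^1_{\rm loc}(\cU)$ to the same entropy solution $v$, which has strong traces $v^\pm$ on $\Sigma$.
\item[(c)] The functions $u_i^h$ generate a Young measure $\nu$ in $\cU^-=\cU\cap\{x_d<\gamma\}$.
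\end{enumerate}
We equip $\Sigma$ with the measure $dt\,dx'$. For $p\in\Sigma$ we put
\[
N=(-\nabla\gamma,1),\qquad g_p(s)=f(s)\cdot N(p),\qquad m(p)=v^-(p)\vee v^+(p).
\]
Fringe faces lie within $O(h)$ of the graph of $\gamma_h$, so $\beta_k^h$ gives mass at most $Cr^d$ to a ball of radius $r\ge h$. After extracting a subsequence, for each rational $k\in I$, the measures $\beta_k^h$ therefore converge weakly in $\cU$ to a measure on $\Sigma$ with a bounded density $b_k$.

Convergence of $u_j^h$ in $L^1$ does not by itself control the donor values, which are read in a layer of width $O(h)$. The next lemma provides the control we need.

\begin{lemma}[Interface values]\label{lem:trace}
For almost every $p\in\Sigma$, we have $b_k(p)=0$ for every rational $k\in I$ such that $g_p'(s)<0$ for some $s\in(m(p),k)$.
\end{lemma}

\begin{proof}
Let $B_r$ be the space-time ball of radius $r$ about $p$. Let $\epsilon_r(p)$ be $r^{-d-1}$ times the integral over $B_{4r}$ of $|v-v^\pm(p)|$, where the sign is that of the side of $\Sigma$. By the definition of strong traces and the continuity of translations in $L^1$, we have $\epsilon_r\to0$ in $L^1_{\rm loc}(\Sigma)$. Along some sequence $r\to0$ it thus tends to zero almost everywhere. Fix such a point $p$ that is also a Lebesgue point of all the $b_k$.

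Choose levels $m(p)<k_1<k_2<k$ with $g_p'<0$ on $[k_1,k_2]$, and put $N_h=(-\nabla\gamma_h,1)$. There is $c>0$ such that, for small $r$ and $h$,
\begin{equation}\label{sign}
f'(s)\cdot N_h\le-c\qquad\text{for }s\in[k_1,k_2],\text{ throughout }B_{3r}.
\end{equation}
By (T), the donor cells near $p$ lie in a layer $\mathcal L_h=\{|x_d-\gamma_h(x')|<Wh\}$ with $W$ fixed. Let $\theta_h$ equal $0$ below this layer, equal $1$ above it, and be affine in $x_d$ across it. Then $\nabla\theta_h=N_h/(2Wh)$ in $\mathcal L_h$. Let $0\le\chi\le1$ be a cutoff with Lipschitz constant $1/r$, equal to $1$ on $B_{2r}$ and to $0$ outside $B_{3r}$.

Apply \eqref{weak} on a donor grid $j$, with $\varphi=\chi\theta_h$ and a level $l\in\{k_1,k_2\}$. The term $\mathcal B$ vanishes, because $p$ is \emph{interior} to that grid. Using \eqref{diss} for the sum of the $\mu_K^n$, we obtain
\begin{align*}
\Big|\iint\chi\,\big(f(u_j^h\vee l)-f(l)\big)\cdot\nabla\theta_h\Big|
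&\le\frac Cr\iint_{B_{4r}}(u_j^h-l)^++\frac Cr\iint_{B_{3r}}(R_A+R_l)\\
&\quad+\frac Ch\iint_{\mathcal L_h\cap B_{3r}}R_l .
\end{align*}
Let $h\to0$ with $r$ fixed. Since $l>m(p)$, the first term on the right has limit at most $Cr^d\epsilon_r$. The second tends to $0$. The set $\mathcal L_h\cap B_{3r}$ has measure at most $Chr^d$. By Cauchy--Schwarz and \eqref{diss}, the third term is therefore at most
\[
\frac Ch\,(hr^d)^{1/2}\Big(\frac hr\iint_{B_{4r}}(u_j^h-l)^+\Big)^{1/2},
\]
whose limit is at most $Cr^d\epsilon_r^{1/2}$.

Now subtract the integrals on the left for the two levels. We have
\[
\big(f(U\vee k_1)-f(k_1)\big)-\big(f(U\vee k_2)-f(k_2)\big)=f\big((U\vee k_1)\wedge k_2\big)-f(k_1).
\]
By \eqref{sign}, the scalar product of this vector with $N_h$ is nonpositive, and it is at most $-c(k_2-k_1)$ where $U\ge k_2$. Hence, with $C_p$ independent of $r$,
\begin{equation}\label{bad}
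\limsup_{h\to0}\frac1h\big|\{u_j^h\ge k_2\}\cap\mathcal L_h\cap B_{2r}\big|\le C_p\,r^d(\epsilon_r+\epsilon_r^{1/2}).
\end{equation}

By (T), a fringe value above $k$ requires a donor value above $k_2$. A space-time donor cell has volume at least $C^{-1}h^{d+1}$ and serves a bounded number of space-time fringe faces, each of area at most $Ch^d$. Summing \eqref{bad} over the donor grids thus bounds $\limsup_h\beta_k^h(B_r)$ by a constant times $r^d(\epsilon_r+\epsilon_r^{1/2})$. Dividing by $r^d$ and letting $r\to0$ along the chosen sequence gives $b_k(p)=0$.
\end{proof}

We next glue the two limits together. The treatment of the boundary term follows the theory of boundary value problems in \cite{BLN,Szepessy,Otto,Vovelle}.

\begin{lemma}[Upper envelope]\label{lem:paste}
The Young measure $\overline\nu$ that equals the law of $\lambda\vee v$ in $\cU^-$, and equals $v$ in $\cU\setminus\cU^-$, is an entropy subsolution in $\cU$.
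\end{lemma}

\begin{proof}
Let $s=\gamma(x')-x_d$. Along a sequence $\varepsilon\to0$, the averages of $\nu$ over $0<s<\varepsilon$ converge weakly-$*$ to a Young measure $(\nu_p)_{p\in\Sigma}$.

We first show that, for almost every $p$,
\begin{equation}\label{noin}
\langle\nu_p,g_p(\lambda\vee k)\rangle\ge g_p(k)\qquad\text{for all }k\in[m(p),B].
\end{equation}
Let $h\to0$ in \eqref{weak} on grid $i$, for a rational level $k$. The term $E$ tends to $0$, because $R_A$ and $R_k$ are bounded and tend to $0$ in $L^2_{\rm loc}(\cU^-)$. We get $\cI_k(\nu,\varphi)\ge-\Lambda\int_\Sigma b_k\varphi$ for $\varphi\ge0$ supported in $\cU$, where $\cI_k$ is integrated over $\cU^-$. Replacing $\varphi$ by $\varphi\,(1-|s|/\varepsilon)^+$ and letting $\varepsilon\to0$ yields
\begin{equation}\label{otto}
\langle\nu_p,g_p(\lambda\vee k)\rangle-g_p(k)\ge-\Lambda b_k(p)\qquad\text{for almost every }p.
\end{equation}
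Given $p$ and a real $k\in[m(p),B]$, let $M$ be the largest number in $[k,B]$ such that $g_p$ is nondecreasing on $[k,M]$. If $M=B$, then \eqref{noin} is trivial at the level $M$. Otherwise $g_p'$ takes a negative value in $(M,k')$ for every $k'>M$. So $b_{k'}(p)=0$ for rational $k'\in(M,B]$ by Lemma~\ref{lem:trace}, and letting $k'\downarrow M$ in \eqref{otto} gives \eqref{noin} at the level $M$. Since $g_p$ is nondecreasing on $[k,M]$,
\[
g_p(\lambda\vee k)-g_p(k)\ge g_p(\lambda\vee M)-g_p(M)\qquad\text{for all }\lambda .
\]
This proves \eqref{noin}.

Testing the inequality for $v$ with $\varphi\,(1-|s|/\varepsilon)^+$ gives $g_p(v^+\vee l)\le g_p(v^-\vee l)$ for almost every $p$ and all $l\in I$. For $l\le m=m(p)$, one of the two sides equals $g_p(m)$, so
\begin{equation}\label{ole}
g_p(v^+\vee l)\le g_p(m)\le g_p(v^-\vee l)\qquad(l\le m).
\end{equation}
We claim that, for all $k\in I$,
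\begin{equation}\label{jump}
\langle\nu_p,g_p(\lambda\vee v^-\vee k)\rangle\ge g_p(v^+\vee k).
\end{equation}
For $k\ge m$ this is \eqref{noin}. For $k<m$ we have $g_p(\lambda\vee v^-\vee k)\ge g_p(\lambda\vee m)$: the two sides are equal if $\lambda\ge m$, and otherwise we use \eqref{ole} with $l=\lambda\vee k$. By \eqref{noin} and \eqref{ole}, the left side of \eqref{jump} is then at least $g_p(m)\ge g_p(v^+\vee k)$.

Finally, $\overline\nu$ is a subsolution on each side of $\Sigma$, by Corollary~\ref{cor:int} and the property of maxima in Section~\ref{sec:model}. Thus $\cI_k(\overline\nu,\varphi\min(1,|s|/\varepsilon))\ge0$ for $\varphi\ge0$. Let $\varepsilon\to0$. The strong traces allow us to replace $v$ by $v^\pm$ in the two layers, and we find
\[
\cI_k(\overline\nu,\varphi)\ge\int_\Sigma\big[\langle\nu_p,g_p(\lambda\vee v^-\vee k)\rangle-g_p(v^+\vee k)\big]\varphi\ge0 .\qedhere
\]
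\end{proof}

\subsection{Convergence to the entropy solution with a fixed overlap}

\begin{theorem}\label{thm:fixed}
Assume {\rm(D1)}, $f\in C^1$ and $u_0\in BV_{\rm loc}(\R^d)$. Then, for every $i$ and all $T,R>0$, the solution of \eqref{scheme} with the transmission condition {\rm(T)} satisfies
\[
\int_0^T\int_{\Omega_i\cap B(0,R)}|u_i^h-u|\to0\qquad\text{as }h\to0 .
\]
\end{theorem}

\begin{proof}
Pass to a subsequence along which each $u_i^h$ generates a Young measure $\nu^i$ in $(0,\infty)\times\Omega_i$. Define $e_i$ and $w_i$ from $\nu^i$ as in Theorem~\ref{thm:K}, and extend them by zero outside $\Omega_i$. By Corollary~\ref{cor:int}, they satisfy \eqref{kato} for test functions supported in $[0,\infty)\times\Omega_i$. Suppose that all the $e_j$ vanish for $t<t_0$, where $t_0\ge0$. We show that they vanish for $t<t_1:=t_0+\delta/(8c_f)$.

By finite speed, $e_j=0$ where $t<t_1$ and $\dist(x,\R^d\setminus\Omega_j)>\delta/8$. Hence $u_j^h\to u$ in $L^1_{\rm loc}$ in that region. Take a box $\cU$ of diameter less than $\delta/8$ around a point of $(0,t_1)\times(\partial\Omega_i\setminus J)$, small enough for (a) to hold and with its time interval compactly contained in $(0,t_1)$. By (T), for small $h$ every grid $j$ that donates in $\cU$ has its spatial boundary at distance at least $\delta/4$ from $\cU$. The function $u$ has strong traces, being locally of bounded variation. So (a)--(c) hold with $v=u$.

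Apply Lemma~\ref{lem:paste} at the level $k=A$, and subtract equation \eqref{model}. This gives
\[
\partial_t\big(\mathbf 1_{\Omega_i}\langle\nu^i,\lambda\vee u-u\rangle\big)+\dv\big(\mathbf 1_{\Omega_i}\langle\nu^i,f(\lambda\vee u)-f(u)\rangle\big)\le0\quad\text{in }\cU .
\]
Adding the mirror inequality shows that $(e_i,w_i)$ satisfies \eqref{kato} in $\cU$, across the interface.

By a partition of unity, \eqref{kato} holds for test functions in $[0,t_1)\times\R^d$ supported off $([0,t_1]\times J)\cup(\{0\}\times\partial\Omega_i)$. This set is removable. Finite speed with $\omega=\R^d$ now gives $e_i=0$ for $t<t_1$.

Starting from $t_0=0$, induction shows that $\nu^i=u$ for all times. The subsequence therefore converges strongly. Since the limit is unique, so does the whole family.
\end{proof}

\subsection{Convergence to the entropy solution with a shrinking overlap}

When $\delta\to0$, the preceding induction needs an unbounded number of steps. Furthermore, two grids may hold the same shock at different places in the overlap. The envelopes $\overline u^h$ and $\underline u^h$ avoid both difficulties.

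\begin{theorem}\label{thm:thin}
Assume {\rm(D2)}, and let $f$ be nondegenerate and $u_0$ bounded. If $\delta\to0$ and $\delta/h\to\infty$, then $\overline u^h$ and $\underline u^h$ converge to $u$ in $L^1((0,T)\times B(0,R))$ for all $T,R>0$.
\end{theorem}

\begin{proof}
The envelopes agree outside an $O(\delta)$-neighborhood of the closed null set $S$. Along a subsequence they thus generate the same Young measure $\nu$. By Corollary~\ref{cor:int}, it is an entropy solution taking the datum $u_0$ on each $O_i$. We shall prove that
\begin{equation}\label{goal}
\liminf_{h\to0}\cI_k(\overline u^h,\varphi)\ge0\qquad(k\in I)
\end{equation}
for smooth $\varphi\ge0$ supported in a small neighborhood of a point of $(0,\infty)\times(S\setminus J)$. The mirror statement then holds for $\underline u^h$. The set $([0,\infty)\times J)\cup(\{0\}\times S)$ is removable, so $\nu$ is an entropy solution taking the datum $u_0$ on $\R^d$. Theorem~\ref{thm:K} gives $\nu=u$, which proves the assertion.

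In the chosen neighborhood, and for small $\delta$, only two grids $i$ and $j$ are present. If $\rho$ is the signed distance to $S$, then $\Omega_i=\{\rho<\delta\}$ and $\Omega_j=\{\rho>-\delta\}$ there. Take a smooth nonnegative partition of unity $\chi_a(y)=\chi(y/\delta-a)$, $a\in\mathbb Z^{d+1}$, with $\chi$ compactly supported. Let $\mathcal A$ be the set of indices for which the support of $\chi_a$ meets $\operatorname{supp}\varphi\cap\{|\rho|\le4\delta\}$. Then $\#\mathcal A\le C\delta^{-d}$, and
\[
\varphi=\varphi_{\rm out}+\sum_{a\in\mathcal A}\varphi\chi_a,\qquad\varphi_{\rm out}\ge0 .
\]

The function $\varphi_{\rm out}$ vanishes for $|\rho|\le4\delta$, so only one grid is active at each point of its support. Its derivatives are bounded by $C/\delta$ in a layer $|\rho|\le C\delta$, and by $C$ elsewhere. By \eqref{diss} with $r=\delta$, the integral of $R_A^2+R_k^2$ over the support of $\varphi_{\rm out}$ is at most $Ch/\delta$. Over the part of the support inside the layer, it is at most $Ch$. Lemma~\ref{lem:weak} and Cauchy--Schwarz give
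\[
\cI_k(\overline u^h,\varphi_{\rm out})\ge-C(h/\delta)^{1/2}-C\delta^{-1}(\delta h)^{1/2}\to0 .
\]
For \eqref{goal} it therefore suffices to prove that
\begin{equation}\label{local}
\liminf_{h\to0}\ \min_{a\in\mathcal A}\ \delta^{-d}\,\cI_k(\overline u^h,\varphi\chi_a)\ge0 .
\end{equation}

Suppose that $\delta^{-d}\cI_k(\overline u^h,\varphi\chi_{a_h})\le-\eta<0$ along a sequence. Choose $p_h\in(0,\infty)\times S$ within $C\delta$ of $\delta a_h$, and change variables by $y\mapsto(y-p_h)/\delta$. The rescaled scheme has the same flux and the same constants $\kappa$, $C_0$ and $\Lambda$. Its overlap is $1$, its mesh size is $h/\delta\to0$, and its initial time tends to $-\infty$.

Pass to a subsequence. Since $S$ is $C^2$ here, the two subdomains converge to half-spaces $\{x\cdot n<1\}$ and $\{x\cdot n>-1\}$, and their boundaries converge locally in $C^1$. The rescaled test functions have uniformly bounded supports and converge in $C^1$ to some $\varphi_\infty\ge0$. By Corollary~\ref{cor:int}, the rescaled grid solutions converge in $L^1_{\rm loc}$ to entropy solutions $v_i$ and $v_j$ in the respective half-spaces. So the rescaled $\overline u^h$ converges in $L^1_{\rm loc}(\R^{d+1})$ to
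\[
V=\begin{cases}v_i,&x\cdot n<-1,\\ v_i\vee v_j,&|x\cdot n|<1,\\ v_j,&x\cdot n>1.\end{cases}
\]

This function is a subsolution in each of the three open regions. By Theorem~\ref{thm:ND}(ii), $v_j$ has strong traces on both sides of $\{x\cdot n=1\}$. Lemma~\ref{lem:paste}, with $\nu=v_i$ and $v=v_j$, shows that $V$ is a subsolution across that plane. Exchanging $i$ and $j$ deals with $\{x\cdot n=-1\}$. Consequently
\[
\delta^{-d}\cI_k(\overline u^h,\varphi\chi_{a_h})\to\cI_k(V,\varphi_\infty)\ge0,
\]
a contradiction. This proves \eqref{local} and the theorem.
\end{proof}

\begin{remark}\label{rem:tol}
Theorem~\ref{thm:thin} holds along every admissible sequence of grids. Hence, given the problem, the constants $\kappa,C_0,\Lambda$, and $T,R,\eta>0$, there are $N$ and $\delta_0$ such that both envelopes are within $\eta$ of $u$ in $L^1((0,T)\times B(0,R))$ whenever $Nh\le\delta\le\delta_0$. A fixed number of overlapping cells thus reaches any prescribed tolerance on fine grids.
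\end{remark}

\section{A 1D example with an explicit solution}\label{sec:example}

We now show that the number of cells in Remark~\ref{rem:tol} must depend on the tolerance. The example is a rigorous instance of the trapping of slow shocks studied in \cite{PS,Wu}.

Take $f(u)=u^2/2$, $I=[-3,3]$, and the numerical flux from left to right
\[
F(a,b)=\tfrac12ab+2(a-b).
\]
It is monotone on $I^2$, with $\Lambda=7/2$. Fix an integer $N\ge1$, and let $O_1=(-\infty,0)$, $O_2=(0,\infty)$ and $\delta=Nh$.

Grid~1 has cells of length $h/3$ centered at $lh/3$, which are active for $l<3N$. Grid~2 has cells of length $h$ centered at $lh$, which are active for $l>-N$. Both use $\tau=h/84$. Each of the two fringe cells copies the value of the cell of the other grid with the same center. Conditions \eqref{cfl} and (T) hold, and the complete scheme is order preserving.

\begin{theorem}\label{thm:example}
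For every $N\ge1$ there is a Riemann datum $u_0$ for which this scheme does not converge to the entropy solution as $h\to0$.
\end{theorem}

\begin{proof}
For $0<c\le3$, put $\vartheta(c)=\operatorname{artanh}(c/4)$ and $V_l(c)=-c\tanh(l\vartheta(c))$. The subtraction formula for $\tanh$ gives $4(V_l-V_{l+1})=c^2-V_lV_{l+1}$, that is,
\[
F(V_l(c),V_{l+1}(c))=c^2/2\qquad\text{for all }l .
\]
So $V(c)$ is a steady state of \eqref{scheme} on any uniform grid. We use $V(1)$ on grid~1 and $V(c)$ on grid~2. Both profiles are odd, and the two transmission conditions reduce to
\begin{equation}\label{match}
c\tanh(N\vartheta(c))=\tanh(3N\vartheta(1)).
\end{equation}
The left side is smaller than the right side at $c=1$. It is larger at $c=3$, because $\vartheta(3)>3\vartheta(1)$. Hence \eqref{match} has a root $c\in(1,3)$, independent of $h$. We have found a steady multidomain solution with flux $1/2$ on grid~1 and flux $c^2/2$ on grid~2.

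Let $c'=(1+c)/2$, and take $u_0=1$ for $x<1$ and $u_0=-c'$ for $x>1$. By \eqref{match}, all values of the steady solution are below $1$. On the cells meeting $\{x>1\}$, they are below $-c'$ once $h$ is small. The discrete initial data therefore lie between the steady solution and the constant $1$, and so does the numerical solution at all times. It follows that $u_1^h(t,x)\to1$ for every $x<0$ and $t>0$.

The entropy solution, however, is a shock with speed $(1-c')/2<0$. It equals $-c'$ on the nonempty open set $\{1-(c'-1)t/2<x<0\}$.
\end{proof}

By \eqref{match}, $c<\coth(N\vartheta(1))$. The shock trapped in this example is thus exponentially slow in $N$, which suggests why moderate overlaps usually work well in practice.

\section{Conclusions}\label{sec:concl}

We have proved that monotone schemes on overlapping grids, coupled by bounded interpolation alone, converge to the entropy solution of a scalar conservation law. With a fixed overlap this holds for every $C^1$ flux and data of bounded variation. With a shrinking overlap it holds for nondegenerate fluxes and bounded data when the number of cells in the overlap tends to infinity, however slowly, and it can fail for any fixed number of cells. The proofs use the maximum principle and the fact that interface values are read in the interior of a neighboring grid.

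The arguments rely on compactness and give no rate. They do not cover shrinking overlaps for degenerate fluxes, such as $f(u)=au^2/2$ with a fixed vector $a$ in two or more dimensions. They also depend on the scalar maximum principle and on monotone interior schemes, so higher-order schemes and systems remain open.

\end{document}
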